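# The $q$-Garnier system and Padé problems of complex degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Milne's series ${}_2\Phi_1$ with Schur function argument solves the $q$-Garnier system in any number of variables, with no relation imposed on the parameters. The series ${}_r\Phi_{r-1}$ does the same for a Lax pair of rank $r$. Both families of Padé solutions found by Nagao and Yamada are specializations of this one solution. For generic parameters its coordinates are algebraically independent. It follows that the Padé table of a single generic $q$-product is Zariski dense in the phase space.

## 1 Introduction

Sakai's $q$-Garnier system [17] describes the connection preserving deformations of a $2\times2$ linear $q$-difference equation of degree $N+1$. The case $N=1$ is the sixth $q$-Painlevé equation.

Nagao and Yamada [10] gave a scalar form of this system and applied the Padé method [20, 12] to it. They obtained two families of determinant solutions, and asked how the two are related [10, Remark 5.7]. The method has since been carried to other time directions [11] and to the elliptic case [21]. In the Padé solutions, two parameters are tied to the integer degrees $m,n$ of the approximant. The hypergeometric solutions of [18, 16, 4] also require a relation among the parameters.

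More is known when there is only one time variable, which is the case $N=1$ below. For the sixth $q$-Painlevé equation, Ohyama [14] classified the solutions analytic at the origin. Jimbo, Nagoya and Sakai [5] expressed the general solution by Nekrasov series, assuming convergence, and Nagoya [13] extended their construction to higher rank. Desiraju and Roffelsen [2] constructed a tau function as a Fredholm determinant.

The purpose of this paper is to free both Padé degrees, for every $N$ and every rank. The result is a particular solution, without integration constants, whose tau function is a single convergent sum over partitions. For $N\ge2$ we know of no earlier closed formula that solves the equations for all the times simultaneously at generic parameters.

In Section 2, we replace the Padé condition by a factorization problem and solve it by Milne's series.

In Section 3, we derive the Lax pair of rank $r$ (Theorem 3.1) and, for $r=2$, the equations of [10] with complex degrees (Theorem 3.2). A solution of the $q$-Painlevé equation of type $E_6^{(1)}$ at generic parameters follows.

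In Section 4, we recover both Padé families and describe their relation.

In Section 5, we prove that the coordinates of the solution are algebraically independent (Theorem 5.2). We deduce that each Padé family is Zariski dense (Theorem 5.3), so that a rational identity found on the Padé solutions holds on the whole phase space.

## 2 The Padé problem of complex degree

In this section, we introduce the series and show that it solves a matrix factorization problem.

### 2.1 Milne's series

Let $0<|q|<1$, $r\ge2$ and $N\ge1$, and write $(z)_k=\prod_{0\le i<k}(1-q^iz)$. Take $\alpha_1,\dots,\alpha_r,\beta_2,\dots,\beta_r\in\mathbb C^\times$ and put $\beta_1=1$. We assume only that
$$\beta_k/\beta_l\notin q^{\mathbb Z}\quad(k\ne l),\qquad \alpha_k\ne\beta_l\quad(\text{all }k,l).\tag{2.1}$$

For symmetric functions we follow [7]. An argument $X$ is specified by its power sums $p_k[X]$. We put $p_k[X\pm Y]=p_k[X]\pm p_k[Y]$ and $p_k[X/q]=q^{-k}p_k[X]$, and a single variable $z$ has $p_k=z^k$. Milne's series ${}_r\Phi_{r-1}$ [8] is
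$$\Phi(\alpha;\beta;X)=\sum_\lambda s_\lambda[X]\prod_{(i,j)\in\lambda}\frac{q^{i-1}R(q^{j-i})}{1-q^{h(i,j)}},\qquad R(y)=\frac{\prod_{k=1}^r(1-\alpha_ky)}{\prod_{k=2}^r(1-\beta_ky)},\tag{2.2}$$
where $\lambda$ runs over all partitions and $h(i,j)$ is the hook length. We abbreviate it to $\Phi[X]$, and for $2\le k\le r$ we put
$$\Phi_k^\pm[X]=\Phi(q^{\pm1}\alpha_1,\dots,q^{\pm1}\alpha_r;\ q^{\pm1}\beta_2,\dots,q^{\pm2}\beta_k,\dots,q^{\pm1}\beta_r;\ X).$$

The time variables are $(a,b)=(a_1,\dots,a_N,b_1,\dots,b_N)$. From now on $X$ is given by
$$p_k[X]=\sum_{i=1}^N\frac{b_i^k-a_i^k}{1-q^k},\qquad\text{so that}\qquad\psi(x):=\sum_{k\ge0}h_k[X]x^k=\prod_{i=1}^N\frac{(a_ix)_\infty}{(b_ix)_\infty}.\tag{2.3}$$

**Lemma 2.1.** *The series $\Phi$ and $\Phi_k^\pm$, evaluated at $X+1/x$ or $X-1/x$, are holomorphic in $(a,b,1/x)$ near the origin.*

**Proof.** By (2.1) there is $L$ with $|R(q^k)|\le L\max(1,|q|^k)$ for all $k\in\mathbb Z$. Each factor of the product in (2.2) is therefore bounded by $L/(1-|q|)$. Given $\varepsilon>0$, the power sums satisfy $|p_k|\le\varepsilon^k$ near the origin. The Cauchy identity $\sum_\lambda|s_\lambda|^2t^{|\lambda|}=\exp\sum_k|p_k|^2t^k/k$ then gives $|s_\lambda|\le\varepsilon^{|\lambda|}$. There are at most $2^n$ partitions of $n$, so the series converges uniformly for small $\varepsilon$. The same applies to $\Phi_k^\pm$. $\square$

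### 2.2 The hypergeometric system

Define $\gamma$ and a row vector $v=(v_1,\dots,v_r)$ by
$$\rho(y):=\frac{R(y)}{1-y}=\gamma+\sum_{k=1}^r\frac{v_k}{1-\beta_ky}.\tag{2.4}$$
Then $\gamma=\prod_k\alpha_k/\beta_k$, $\sum_kv_k=1-\gamma$ and $v_1=R(1)$. By (2.1), no $v_k$ vanishes. Let $\mathbf 1$ be the column vector of ones, and put
$$K=\operatorname{diag}(\beta_1,\dots,\beta_r),\qquad M(x)=I-\frac{\mathbf 1v}{x-\gamma},\qquad\text{so that}\quad M(x)^{-1}=I+\frac{\mathbf 1v}{x-1}.$$
By (2.1) there is a unique formal series $U_0(x)=I+O(1/x)$ with
$$KU_0(x/q)K^{-1}=M(x)U_0(x).\tag{2.5}$$
Since $\det M=(x-1)/(x-\gamma)$, we have $\Delta(x):=\det U_0(x)=(\gamma/x)_\infty/(1/x)_\infty$.

**Lemma 2.2.** *Write*
$$W(y,x):=\frac{U_0(y)^{-1}U_0(x)-I}{y-x}=\sum_{i,j\ge0}W_{ij}\,y^{-i-1}x^{-j-1}.$$
*Then*
$$(W_{ij})_{kl}=\frac{v_l}{1-q^{i+j+1}\beta_k/\beta_l}\prod_{s=1}^i\rho(q^{-s}/\beta_k)\prod_{s=1}^j\rho(q^s/\beta_l).\tag{2.6}$$

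**Proof.** Put
$$e(x)=\frac{vU_0(x)}{x-\gamma}=\sum_{j\ge0}e_jx^{-j-1},\qquad e^*(y)=\frac{U_0(y)^{-1}\mathbf 1}{y-1}=\sum_{i\ge0}e_i^*y^{-i-1},$$
so that $e_0=v$ and $e_0^*=\mathbf 1$. From (2.5) and $M(y)^{-1}M(x)=I-\frac{y-x}{(y-1)(x-\gamma)}\mathbf 1v$ we get
$$W(y,x)-q^{-1}KW(y/q,x/q)K^{-1}=e^*(y)e(x).$$
Hence $(W_{ij})_{kl}=e^*_{i,k}e_{j,l}/(1-q^{i+j+1}\beta_k/\beta_l)$.

We also have $U_0(x)=I+\sum_jW_{0j}x^{-j-1}$ and $U_0(y)^{-1}=I-\sum_iW_{i0}y^{-i-1}$. Inserting these in the definitions of $e$ and $e^*$ gives
$$e_{j+1,l}=\Big(\gamma+\sum_k\frac{v_k}{1-q^{j+1}\beta_k/\beta_l}\Big)e_{j,l},\qquad e^*_{i+1,k}=\Big(1-\sum_l\frac{v_l}{1-q^{i+1}\beta_k/\beta_l}\Big)e^*_{i,k}.$$
By (2.4), the two factors are $\rho(q^{j+1}/\beta_l)$ and $\rho(q^{-i-1}/\beta_k)$. $\square$

In particular, $U_0$ is holomorphic and invertible for $|x|>\max(1,|\gamma|)$. Formula (2.6) is a $q$-analog of the Cauchy matrix attached to the Gauss equation by Gavrylenko and Lisovyy [3].

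### 2.3 The factorization problem and its solution

Put $E(s,t)=\operatorname{diag}(s,t,\dots,t)$ and $\Psi(x)=E(\psi(x),1)$, and fix $x_0>\max(1,|\gamma|)$. We look for matrices $U$ and $V$, holomorphic and invertible for $|x|\ge x_0$ and $|x|\le x_0$ respectively, such that
$$U(x)=V(x)U_0(x)\Psi(x),\qquad U(x)=I+O(1/x).\tag{2.7}$$

For small $(a,b)$, the matrix $U_0\Psi U_0^{-1}$ is close to $I$ in the Wiener algebra of the circle $|x|=x_0$. Such an element has a unique normalized canonical factorization, given by a Neumann series [1]. Thus (2.7) has a unique solution, and it is holomorphic in $(a,b)$. The formula $V=U\Psi^{-1}U_0^{-1}$ continues $V$ to the disc $|x|<1/\max_i(|a_i|,|b_i|)$. Liouville's theorem gives $\det U=\Delta$. If $a=b$, then $U=U_0$ and $V=I$.

To compute $U$ we use Sato's formula (cf. [19]), which we prove in the form needed here. A *frame* is a sequence $w=(w_0,w_1,\dots)$ of formal Laurent series $w_i=x^i+O(x^{i-1})$ in $1/x$. Writing $[x^k]$ for the coefficient of $x^k$, put
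$$\pi_\lambda(w)=\det\big([x^{j-\lambda_{j+1}}]w_i\big)_{i,j=0}^{n-1}\quad(n\ge\ell(\lambda)),\qquad\tau_w[X]=\sum_\lambda\pi_\lambda(w)s_\lambda[X].$$
These do not depend on $n$, and they depend on $w$ only through its linear span. Let $w'$ be the frame $(w_1/x,w_2/x,\dots)$.

**Lemma 2.3.** *Let $c_0,c_1,\dots$ be formal power series in $(a,b)$ whose orders tend to infinity. If $u=\psi\sum_ic_iw_i$ contains no positive power of $x$, then*
$$\tau_{w'}[X]\,u(x)=c_0\,\tau_w[X+1/x].$$

**Proof.** Work modulo a fixed power of the ideal $(a,b)$, and take $n$ large. For $k\ge0$, let $D_k$ be the determinant whose $i$-th row ($0\le i<n$) consists of the coefficients of $x^{-k},x,x^2,\dots,x^{n-1}$ in $\psi w_i$. The Cauchy–Binet and Jacobi–Trudi formulas give $D_k=\sum_\lambda\pi_\lambda(w)s_{\lambda/(k)}[X]$. Hence $\sum_kD_kx^{-k}=\tau_w[X+1/x]$. In the same way, the cofactor of the upper left entry is $\tau_{w'}[X]$.

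The combination of the rows with coefficients $c_i$ is $([x^{-k}]u,0,\dots,0)$. Therefore $c_0D_k=\tau_{w'}[X]\cdot[x^{-k}]u$. $\square$

**Proposition 2.4.** *Put $\tau=\Phi[X]$. For $2\le k\le r$,*
$$U_{11}=\frac{\Phi[X+1/x]}{\tau},\qquad U_{k1}=\frac{v_1}{1-q\beta_k}\,\frac{\Phi_k^+[X+1/x]}{x\,\tau},\tag{2.8}$$
$$(U^{-1})_{11}=\frac{\Phi[X-1/x]}{\tau},\qquad(U^{-1})_{1k}=\frac{\beta_kv_k}{q-\beta_k}\,\frac{\Phi_k^-[X-1/x]}{x\,\tau}.\tag{2.9}$$

**Proof.** (1) The series $Z_i=x^iI+\sum_jW_{ij}x^{-j-1}$ is the coefficient of $y^{-i-1}$ in $U_0(y)^{-1}U_0(x)/(y-x)$, expanded for large $y$. So it is $U_0$ multiplied on the left by a monic matrix polynomial of degree $i$. The part of $V=U\Psi^{-1}U_0^{-1}$ of degree $s$ in $(a,b)$ is entire in $x$ and $O(x^s)$, hence a polynomial of degree at most $s$. Thus
$$U\Psi^{-1}=VU_0=\sum_iC_iZ_i,$$
where the matrix $C_i$ is independent of $x$ and has order at least $i$ in $(a,b)$.

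The columns $2,\dots,r$ of $U\Psi^{-1}$ are those of $U=I+O(1/x)$. Hence $(C_i)_{kl}=\delta_{i0}\delta_{kl}$ for $l\ge2$. With $z_i=(Z_i)_{11}$, we obtain
$$U_{11}=\psi\sum_i(C_i)_{11}z_i,\qquad U_{k1}=\psi\Big((U_0)_{k1}+\sum_i(C_i)_{k1}z_i\Big).\tag{2.10}$$

(2) Consider the frame
$$\varphi_i=\sum_{j\ge0}\frac{x^{i-j}}{(q)_j}\prod_{s=0}^{j-1}R(q^{s-i}).$$
Every term of $\pi_\lambda(\varphi)$ contains the factor $\prod_{(i,j)\in\lambda}R(q^{j-i})$. What remains is the Jacobi–Trudi determinant for $s_\lambda(1,q,q^2,\dots)=\prod_{(i,j)\in\lambda}q^{i-1}/(1-q^{h(i,j)})$. Hence $\tau_\varphi=\Phi$.

The span of any frame has a unique basis of the form $x^i+\sum_jw_{ij}x^{-j-1}$, and $\pi_{(j+1,1^i)}=(-1)^iw_{ij}$. By (2.6),
$$(-1)^i(W_{ij})_{11}=\frac{q^{i(i+1)/2}\prod_{s=-i}^jR(q^s)}{(q)_i(q)_j(1-q^{i+j+1})},$$
which is the coefficient of $s_{(j+1,1^i)}$ in (2.2). So $z$ and $\varphi$ have the same span. Lemma 2.3 and $U_{11}(\infty)=1$ now give the first formula of (2.8).

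(3) Let $\varphi^{(k)}$ be the corresponding frame for $\Phi_k^+$, in which $R(y)$ is replaced by $R(qy)(1-q\beta_ky)/(1-q^2\beta_ky)$. Comparing coefficients, and using (2.6) for the first identity, we find
$$x(U_0)_{k1}=\frac{v_1}{1-q\beta_k}\varphi_0^{(k)},\qquad x\varphi_i=\varphi_{i+1}^{(k)}+\frac{\beta_kq^{-i}R(q^{-i})}{1-\beta_kq^{1-i}}\varphi_i^{(k)}.$$
Thus $w=(\varphi_0^{(k)},xz_0,xz_1,\dots)$ has the same span as $\varphi^{(k)}$, and $w'=z$. Lemma 2.3, applied to $u=xU_{k1}$ with $c_0=v_1/(1-q\beta_k)$, gives the second formula of (2.8).

(4) Once $V$ is known to have polynomial Taylor coefficients, the argument above is formal. It remains valid with $1/q$ in place of $q$ and $-X/q$ in place of $X$. Let $D=\operatorname{diag}(\beta_kv_k)$, so that $D^{-1}K\,{}^tM\,K^{-1}D=M$. Then $D^{-1}\,{}^tU_0(x/q)^{-1}D$ solves (2.5) with base $1/q$. The matrix
$$U'(x)=D^{-1}\,{}^tU(x/q)^{-1}D$$
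satisfies the corresponding relation (2.7), with $\psi$ replaced by $\psi(x/q)^{-1}=\sum_kh_k[-X/q]x^k$.

Transposing the partitions in (2.2) shows that the series with base $1/q$ and argument $Y/q$ equals the series with base $q$ and argument $-Y$. Here we use $s_\lambda[-Y]=(-1)^{|\lambda|}s_{\lambda'}[Y]$ and $\sum_{(i,j)\in\lambda}h(i,j)=\sum_{(i,j)\in\lambda}(i+j-1)$. So (2.8) for $U'(qx)$ is (2.9). $\square$

Orlov and Scherbin [15] showed that Milne's series is a tau function of the KP hierarchy. Proposition 2.4 attaches it to the rational system (2.5), and this is what produces a Lax pair of finite rank.

## 3 Solutions of the $q$-Garnier system

In this section, we derive the deformation equations from (2.7). Let $T_{a_i}$ and $T_{b_i}$ multiply $a_i$ and $b_i$ by $q$. Put $T=T_{a_1}T_{b_1}$, $\overline Y=T(Y)$ and $\underline Y=T^{-1}(Y)$. By the symmetry of $X$, the same results hold for every $T_{a_i}T_{b_j}$ with $i,j\le N$.

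### 3.1 Matrix Lax pair

With $a(x)=\prod_{i=1}^N(1-a_ix)$ and $b(x)=\prod_{i=1}^N(1-b_ix)$, define
$$\begin{aligned}\mathcal A(x)&=(1-qx)\,U(qx)\,K\,E(a(x),b(x))\,U(x)^{-1},\\ \mathcal B(x)&=\overline U(x)\,E(1-a_1x,1-b_1x)\,U(x)^{-1},\qquad\mathcal C(x)=\mathcal A(x)\mathcal B(x)^{-1}.\end{aligned}\tag{3.1}$$

**Theorem 3.1.** *Under the assumption (2.1), the following hold.*

*(i) $\mathcal A,\mathcal B,\mathcal C$ are polynomials in $x$ of degrees $N+1,1,N$, with diagonal leading coefficients. That of $\mathcal A$ is $-qKE(\prod_i(-a_i),\prod_i(-b_i))$. The eigenvalues of $\mathcal A(0)$ are $\alpha_1,\dots,\alpha_r$.*

*(ii) $\det\mathcal A=\det K\cdot(\gamma-qx)\,a(x)\,\{(1-qx)b(x)\}^{r-1}$, and $\mathcal A$ has rank at most one at $x=1/q,1/b_1,\dots,1/b_N$.*

*(iii) The compatibility condition $\overline{\mathcal A}(x)\mathcal B(x)=\mathcal B(qx)\mathcal A(x)$ holds. Equivalently,*
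$$\mathcal A(x)=\mathcal C(x)\mathcal B(x),\qquad\overline{\mathcal A}(x)=\mathcal B(qx)\mathcal C(x).\tag{3.2}$$

*(iv) The three matrices extend meromorphically to all $(a,b)\in\mathbb C^{2N}$.*

**Proof.** By (2.5),
$$\mathcal A_0(x):=(1-qx)U_0(qx)KU_0(x)^{-1}=\{(1-qx)I-\mathbf 1v\}K.$$
We have $\psi(qx)/\psi(x)=b(x)/a(x)$ and $\overline\psi/\psi=(1-b_1x)/(1-a_1x)$. So (2.7) gives
$$\mathcal A=b(x)V(qx)\mathcal A_0V^{-1},\qquad\mathcal B=(1-b_1x)\overline VV^{-1},\qquad\mathcal C=\frac{b(x)}{1-b_1x}V(qx)\mathcal A_0\overline V^{-1}.\tag{3.3}$$
For small $(a,b)$, the domains of (3.1) and (3.3) cover the $x$-plane. Hence the three matrices are entire, and (3.1) gives their degrees and leading coefficients. By (2.4),
$$\det(I-y\mathcal A_0(0))=\prod_k(1-\beta_ky)\Big(1+\sum_k\frac{\beta_kv_ky}{1-\beta_ky}\Big)=\prod_k(1-\alpha_ky).$$
This proves (i). The determinant in (ii) follows from $\det U=\Delta$. The rank at $1/b_i$ is read from (3.1), and the rank at $1/q$ from (3.3). Substituting (3.1) proves (iii).

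For (iv), write $\underline{\mathcal B}(qx)=(Z-xI)E(a_1,b_1)$, with $(a,b)$ small and generic. By (3.1), the matrices $Z-I/b_1$ and $Z-I/a_1$ have ranks $1$ and $r-1$. Their images are those of $\mathcal A(1/b_1)$ and $\mathcal A(1/a_1)$. Thus $Z$ is diagonalizable, and these two images are its eigenspaces for $1/a_1$ and $1/b_1$. So $Z$ is a rational expression in $a_1,b_1$ and the coefficients of $\mathcal A$, whose denominator is not identically zero on our family. The same is then true of
$$\underline{\mathcal A}(x)=\underline{\mathcal B}(qx)^{-1}\mathcal A(x)\underline{\mathcal B}(x).$$
If $\mathcal A$ is meromorphic on a polydisc about the origin, this formula enlarges the radii in $a_1$ and $b_1$ by the factor $1/|q|$. Repeating this for all indices continues $\mathcal A$ to $\mathbb C^{2N}$, and with it $\mathcal B$ and $\mathcal C$. $\square$

For $r=2$, (i)–(iii) constitute Sakai's Lax form [17]. In general, $\mathcal A/\{(1-qx)b(x)\}$ has $N+1$ residues of rank one. After fixing the determinant and the spectrum at $0$, and dividing by diagonal conjugation, the count of accessory parameters is
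$$(N+1)(2r-1)-(N+1)-2(r-1)=2N(r-1).$$
Lax matrices of this kind were studied by Park [16] in another gauge. For $\alpha_1=q$, only partitions with one row survive in (2.2), and $\Phi[X]$ becomes her series $\mathcal F_{r-1,N}$.

### 3.2 Scalar Lax pair and evolution equation

Let $r=2$ and write $\beta=\beta_2$. Define complex degrees $\mu,\nu$ and further constants by
$$q^{\nu+1}=\alpha_1,\qquad q^{-\mu}=\alpha_2,\qquad a_{N+1}=q,\qquad b_{N+1}=q/\gamma=q^{\mu-\nu}\beta,\qquad d=q^{\mu+\nu+1}.$$
The value of $a_{N+1}$ merely fixes the scale of $x$, and $\mu,\nu,b_{N+1}$ are free apart from (2.1). Put
$$A(x)=\prod_{i=1}^{N+1}(1-a_ix),\quad B(x)=\prod_{i=1}^{N+1}(1-b_ix),\quad A_1=\frac A{1-a_1x},\quad B_1=\frac B{1-b_1x},$$
and let $A',B'$ be the leading coefficients of $A_1,B_1$. The numerator and denominator of the Padé approximant are replaced by
$$P(x)=x^\mu\,\Phi[X+1/x],\qquad Q(x)=x^\nu\,\Phi_2^-[X-1/x],\tag{3.4}$$
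with the convention $(qx)^\mu=q^\mu x^\mu$, and likewise for $\nu$. Finally, put $\sigma=\Phi_2^-[X]$ and $\hat\psi(x)=\psi(x)(a_{N+1}x)_\infty/(b_{N+1}x)_\infty$.

**Theorem 3.2.** *There are polynomials $F=1+\sum_{i=1}^Nf_ix^i$ and $G=\sum_{i=0}^{N-1}g_ix^i$, and nonzero functions $\omega_0,\omega_1$ of $(a,b)$, such that*
$$\begin{aligned}B(x)P(x)Q(qx)-A(x)P(qx)Q(x)&=\omega_0\,x^{\mu+\nu+1}F(x),\\(1-b_1x)P(x)\overline Q(x)-(1-a_1x)\overline P(x)Q(x)&=\omega_1\,x^{\mu+\nu+1},\\A_1(x)P(qx)\overline Q(x)-B_1(x)\overline P(x)Q(qx)&=\omega_1\,x^{\mu+\nu+1}G(x).\end{aligned}\tag{3.5}$$
*Both $y=P$ and $y=\hat\psi Q$ satisfy the Lax equations*
$$\begin{aligned}&\tfrac{\omega_0}{\omega_1}F(x)\overline y(x)-A_1(x)y(qx)+(1-b_1x)G(x)y(x)=0,\\&\tfrac{\overline\omega_0}{\omega_1}\overline F(x/q)y(x)+(1-a_1x)G(x/q)\overline y(x)-d\,B_1(x/q)\overline y(x/q)=0.\end{aligned}\tag{3.6}$$
*The functions $f_i,g_i$ are meromorphic on $\mathbb C^{2N}$ and solve the $q$-Garnier system*
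$$(1-a_1x)(1-b_1x)\,G\,\underline G\equiv d\,A_1B_1\pmod F,\tag{3.7}$$
$$(g_0-1)(g_0-d)\,F\,\overline F\equiv d\,A_1B_1\pmod G,\tag{3.8}$$
$$(g_0-1)(g_0-d)\,f_N\overline f_N=q\,(b_1g_{N-1}+q^\mu A')(a_1g_{N-1}+q^\nu B').\tag{3.9}$$

**Proof.** Put $\kappa=\beta v_2/(q-\beta)\ne0$. Since $\det U=\Delta$, we have $U_{12}=-\Delta\,(U^{-1})_{12}$ and $(U^{-1})_{22}=U_{11}/\Delta$. Insert these and Proposition 2.4 in (3.1), and use $(1-qx)\Delta(qx)/\Delta(x)=\gamma(1-b_{N+1}x)$. If we regard (3.5) as the definition of $\omega_0F$, $\omega_1$ and $\omega_1G$, the result is
$$\mathcal A_{12}=-\frac{\kappa q^{-\mu}\omega_0F}{\tau^2},\qquad\mathcal B_{12}=-\frac{\kappa\,\omega_1}{\tau\overline\tau},\qquad\mathcal C_{12}=\frac{\kappa q^{-\mu}\omega_1G}{\tau\overline\tau}.\tag{3.10}$$
By Theorem 3.1 (i), these are polynomials of degrees at most $N$, $0$ and $N-1$. The leading terms of (3.5) give
$$\begin{gathered}\omega_1=a_1\overline\tau\sigma-b_1\tau\overline\sigma,\qquad\omega_1g_{N-1}=q^\mu A'\tau\overline\sigma-q^\nu B'\overline\tau\sigma,\\ \omega_0f_N=(q^\mu a_1A'-q^\nu b_1B')\,\tau\sigma.\end{gathered}\tag{3.11}$$
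The linear part of $\omega_1$ is $a_1-b_1$. At the origin $\mathcal A=\mathcal A_0$, so there $\omega_0=q^\mu(q-\beta)\ne0$ and $F=1$. This proves (3.5). Equations (3.6) become identities when (3.5) is substituted. The continuation of $F$ and $G$ follows from (3.10) and Theorem 3.1 (iv).

Next, we have $\mathcal A=\mathcal C\mathcal B=\underline{\mathcal B}(qx)\underline{\mathcal C}$, with
$$\det\mathcal B(x)=\det\underline{\mathcal B}(qx)=(1-a_1x)(1-b_1x),\qquad\det\mathcal C=q^{-2\mu}d\,A_1B_1.$$
Multiply $\mathcal A$ on the left by the adjugates of $\mathcal C$ and of $\underline{\mathcal B}(qx)$. Modulo $\mathcal A_{12}$, this gives
$$\mathcal B_{12}\det\mathcal C\equiv-\mathcal C_{12}\mathcal A_{22},\qquad\underline{\mathcal C}_{12}\det\mathcal B\equiv-\underline{\mathcal B}_{12}\mathcal A_{22}.$$
Hence $\mathcal C_{12}\underline{\mathcal C}_{12}\det\mathcal B\equiv\mathcal B_{12}\underline{\mathcal B}_{12}\det\mathcal C$, which is (3.7).

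Any two $2\times2$ matrices satisfy
$$(\mathcal C\mathcal B)_{12}(\mathcal B\mathcal C)_{12}=\mathcal B_{12}^2\det\mathcal C+\mathcal B_{12}\mathcal C_{12}\operatorname{tr}(\mathcal C\mathcal B)+\mathcal C_{12}^2\det\mathcal B.$$
At $x=0$, by (3.2) and Theorem 3.1 (i), this reads
$$\omega_0\overline\omega_0=\omega_1^2(g_0-1)(g_0-d).\tag{3.12}$$
Modulo $\mathcal C_{12}$, (3.2) gives $\mathcal A_{12}\overline{\mathcal A}_{12}\equiv\mathcal B_{12}^2\det\mathcal C$. Together with (3.12), this is (3.8).

Finally, multiply (3.9) by $\omega_1^2$. By (3.11) and (3.12), both sides become $q(q^\mu a_1A'-q^\nu b_1B')^2\,\tau\overline\tau\sigma\overline\sigma$. $\square$

Equations (3.7)–(3.9) are those of [10, Proposition 4.2], with the integers $m,n$ replaced by $\mu,\nu\in\mathbb C$. By the correspondence in [10, §2.6], they form the general $q$-Garnier system, with one exponent normalized to $1$.

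**Proposition 3.3.** *The polynomials $F$ and $G$ are determined by (3.11) and the values*
$$\begin{aligned}\omega_0F(1/a_i)&=q^\nu a_iB(1/a_i)\,T_{a_i}(\tau)\,T_{a_i}^{-1}(\sigma)&&(1\le i\le N),\\\omega_0F(1/b_i)&=-q^\mu b_iA(1/b_i)\,T_{b_i}^{-1}(\tau)\,T_{b_i}(\sigma)&&(1\le i\le N),\\\omega_1G(1/a_i)&=-q^\nu a_iB_1(1/a_i)\,T_{a_i}(\overline\tau)\,T_{a_i}^{-1}(\sigma)&&(2\le i\le N).\end{aligned}$$

**Proof.** Evaluate (3.5), using $X+a_i=T_{a_i}X$, $X-a_i/q=T_{a_i}^{-1}X$, $X-b_i=T_{b_i}X$ and $X+b_i/q=T_{b_i}^{-1}X$. $\square$

### 3.3 Reduction to type $E_6^{(1)}$

The constraint that reduces the case $N=2$ to a $q$-Painlevé equation [10, §2.5] can be imposed on our solution.

**Proposition 3.4.** *Let $N=2$, and restrict $(a,b)$ to the $T$-invariant quadric $\beta b_1b_2=qa_1a_2$ near the origin. Put $\epsilon=q^\mu a_2a_3/b_1$, $f=-f_1$ and $g=g_0/\epsilon$. Then*
$$(fg-1)(f\underline g-1)=\frac{\prod_{i=2,3}(1-f/a_i)(1-f/b_i)}{(1-f/a_1)(1-f/b_1)},\qquad(fg-1)(\overline fg-1)=\frac{\prod_{i=2,3}(1-a_ig)(1-b_ig)}{(1-\epsilon g)(1-\epsilon g/d)}.$$

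**Proof.** By (3.5), the linear parts of $\omega_1$ and $\omega_0f_1$ are $a_1-b_1$ and $q^\mu\{\beta(b_1+b_2)-q(a_1+a_2)\}$. So neither function vanishes identically on the quadric. The constraint says $q^\mu a_1A'=q^\nu b_1B'$, and (3.11) gives $f_2=0$ and $g_1=-\epsilon$.

The congruences (3.7) and (3.8) come from polynomial identities among the entries of $\mathcal A,\mathcal B,\mathcal C$, so they remain valid on the quadric. Evaluating them at $x=1/f$ and $x=g$ gives the result. $\square$

This is the $q$-Painlevé equation of type $E_6^{(1)}$, with no further relation among its parameters.

## 4 The two Padé problems

In this section, $r=2$ and $m,n$ are positive integers. We compare (3.4) with the polynomials $P_{m,n}$ and $Q_{m,n}$, of degrees $m$ and $n$, that solve the two problems of [10].

* **Differential grid:** $\hat\psi=P_{m,n}/Q_{m,n}+O(x^{m+n+1})$, where $a_{N+1}=q$ and $b_{N+1}=c$.
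* **$q$-grid:** $c^s\psi(q^s)=P_{m,n}(q^s)/Q_{m,n}(q^s)$ for $0\le s\le m+n$.

We assume $c\notin q^{\mathbb Z}$ in both cases. In the second, a constant factor of the function used in [10] has been absorbed into $Q_{m,n}$.

The following lemma is essentially the Schur function case of Kaneko's $q$-Selberg formula [6].

**Lemma 4.1.** *Let $u_k=u_0(\xi)_k/(\eta)_k$ with $\xi,\eta\in\mathbb C^\times$ and $\eta\notin q^{\mathbb Z}$. For any argument $Y$, put $u_k[Y]=\sum_{l\ge0}h_l[Y]u_{k+l}$ and $H_n[Y]=\det(u_{i+j}[Y])_{i,j=0}^{n-1}$. Then*
$$H_n[Y]=H_n[0]\,\Phi(q^n,\xi q^{n-1};\eta q^{2n-2};Y).$$
*Moreover, $H_n[0]\ne0$ if $u_0(\xi)_{n-1}(\eta/\xi)_{n-1}\ne0$.*

**Proof.** The Cauchy–Binet formula gives $H_n[Y]=\sum_{\ell(\lambda)\le n}s_\lambda[Y]\det(u_{k_i+j})$, where $k_i=i+\lambda_{n-i}$. We have
$$u_{k+j}=u_0\frac{(\xi)_k}{(\eta)_{k+n-1}}\,\theta_j(q^k),\qquad\theta_j(y)=(\xi y)_j(\eta q^jy)_{n-1-j}.$$
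The $\theta_j$ have degree less than $n$, so $\det(\theta_j(q^{k_i}))$ is a constant times the Vandermonde determinant of the $q^{k_i}$. The coefficient of $s_\lambda[Y]$ is therefore
$$H_n[0]\;s_\lambda(1,q,\dots,q^{n-1})\prod_{(i,j)\in\lambda}\frac{1-\xi q^{n-1+j-i}}{1-\eta q^{2n-2+j-i}}.$$
By the hook-content formula, this agrees with (2.2). The matrix $(\theta_j(q^{-i}/\xi))$ is triangular with diagonal entries $(q^{-j})_j(\eta/\xi)_{n-1-j}$, which gives the last assertion. $\square$

**Proposition 4.2.** *The solutions of [10, §4] and [10, §5] are the specializations of $(F,G)$ in Theorem 3.2 at*
$$(\alpha_1,\alpha_2,\beta)=(q^{n+1},q^{-m},cq^{n-m})\quad\text{and}\quad(\alpha_1,\alpha_2,\beta)=(cq^{n+1},q^{n+1},cq^{n-m+1}),\tag{4.1}$$
*respectively.*

**Proof.** We write $\doteq$ for equality up to a nonzero factor independent of $x$ and $(a,b)$.

*Differential grid.* Let $Y$ be the argument with $h_k[Y]=c^k(q/c)_k/(q)_k$. By [10, Lemma 4.4],
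$$P_{m,n}\doteq x^ms_{(m^{n+1})}[X+Y+1/x],\qquad Q_{m,n}\doteq x^ns_{((m+1)^n)}[X+Y-1/x].$$
Put $u_k=h_{m+n-k}[Y]$. This sequence has the form required in Lemma 4.1, with $\xi=q^{-m-n}$ and $\eta=cq^{-m-n}$. Reversing the columns of the Jacobi–Trudi determinants gives
$$P_{m,n}\doteq x^mH_{n+1}[X+1/x],\qquad Q_{m,n}\doteq x^nH_n[X-1/x].$$
Hence $P_{m,n}\doteq P$ and $Q_{m,n}\doteq Q$, with $(\mu,\nu)=(m,n)$. Then (3.5) is the definition of $F$ and $G$ used in [10, Proposition 4.1].

*$q$-grid.* By the $q$-binomial theorem,
$$u_k:=\sum_{s=0}^{m+n}\frac{(q^{-m-n})_s}{(q)_s}c^sq^{s(k+1)}=(cq^{k+1-m-n})_{m+n}.$$
This sequence has $\xi=cq$ and $\eta=cq^{1-m-n}$. In terms of it, the determinant formulas of [10, Lemma 5.4] read
$$P_{m,n}\doteq x^m(1/x)_{m+n+1}H_{n+1}[X+1/x],\qquad Q_{m,n}\doteq x^nH_n[X-1/x].$$
Lemma 4.1 identifies the determinants with $\Phi$ and $\Phi_2^-$ at the second triple in (4.1), for which $b_{N+1}=q^{-m-n}$.

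Put $\Gamma(x)=x^{m-\mu}(1/x)_{m+n+1}$, so that $\Gamma(qx)/\Gamma(x)=(1-qx)/(1-q^{-m-n}x)$. The functions $P_{m,n}$ and $c^{\log_qx}\psi Q_{m,n}$ agree with $\Gamma P$ and $\Gamma\hat\psi Q$, up to factors invariant under $x\mapsto qx$ and under $T$. They therefore satisfy the first equation of (3.6), with the factor $1-qx$ of $A_1$ replaced by $1-q^{-m-n}x$. This is the relation that defines $F$ and $G$ in [10, Proposition 5.1]. $\square$

**Remark 4.3. On the relation between the two families.** Proposition 4.2 gives an answer to the question in [10, Remark 5.7]. Both families lie on the loci where one $\alpha_k$ equals $q^{n+1}$. There $\tau$ is proportional to the Hankel determinant $H_{n+1}[X]$, whose entries are $q$-Appell–Lauricella series with two free parameters $\xi,\eta$. The differential grid is the case $\xi=q^{-m-n}$, and the $q$-grid is the case $\eta/\xi=q^{-m-n}$. Theorem 3.2 also frees the size of the determinant. For $N=1$, continuation in this size is familiar from matrix models; see [9].

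## 5 Algebraic independence and density

In this section, we show that the solution satisfies no algebraic relation when the parameters are generic, and we apply this to the Padé solutions.

### 5.1 Algebraic independence

Throughout this subsection, $r\ge2$ and $q,\alpha_1,\dots,\alpha_r,\beta_2,\dots,\beta_r$ are multiplicatively independent. Let $\mathcal O$ be the variety of idempotent $r\times r$ matrices of rank one, and put $\Pi(x)=U_0(x)E(1,0)U_0(x)^{-1}$.

**Lemma 5.1.** *The graph of $\Pi$ is Zariski dense in $\mathbb C\times\mathcal O$.*

**Proof.** Put $S(x)=M(qx)^{-1}K$, so that $\Pi(qx)=S(x)\Pi(x)S(x)^{-1}$. The matrix $S$ is regular and invertible except at $x=1/q$ and $x=\gamma/q$. Also $S(\infty)=K$, and $S(0)=\mathcal A_0(0)$ has eigenvalues $\alpha_k$.

(1) Let $h(x)\ne0$ be a rational function with values in a finite-dimensional algebraic representation of $PGL_r$. Suppose that $S(x)\cdot h(x)=\chi(x)h(qx)$ for a rational scalar $\chi$. We claim that $h$ is proportional to a constant invariant vector.

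We may take $h$ to be a polynomial without zeros, of degree $\delta$. Then $\chi$ is finite and nonzero away from $1/q$ and $\gamma/q$, including at infinity. So
$$\chi(x)=\chi_\infty\Big(\frac{\gamma-qx}{1-qx}\Big)^j,\qquad j\in\mathbb Z.$$
Letting $x\to\infty$ and $x\to0$, we see that $q^\delta\chi_\infty$ and $\gamma^j\chi_\infty$ are eigenvalues of $K$ and $S(0)$ in the representation. Thus
$$q^\delta\chi_\infty=\prod_k\beta_k^{n_k},\qquad\gamma^j\chi_\infty=\prod_k\alpha_k^{n'_k},\qquad\sum_kn_k=\sum_kn'_k=0,$$
with integers $n_k,n_k'$. Eliminate $\chi_\infty$ and use $\gamma=\prod_k\alpha_k/\beta_k$. Multiplicative independence gives $\delta=0$, $n_k'=j$ for all $k$, and $n_k=j$ for $k\ge2$. Hence $j=0$ and $\chi=1$, and $h$ is constant.

The stabilizer of $h$ in $GL_r$ is an algebraic group containing the scalars and every invertible $S(x)$. It contains $K$, and hence the diagonal torus. It also contains $I+s\mathbf 1v$ for small $s$. Its Lie algebra therefore contains $\mathbf 1v$ and is stable under the torus. Since no $v_l$ vanishes, it contains every root vector. So the stabilizer is $GL_r$, as claimed.

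(2) Let $\mathcal P$ be the space of polynomial functions on $\mathcal O$ of degree at most a given bound. Let $\mathcal I\subset\mathcal P\otimes\mathbb C(x)$ be the subspace vanishing on the graph. It is stable under $\phi(x)\mapsto S(x)^{-1}\cdot\phi(qx)$.

If $\mathcal I\ne0$, a generator of its top exterior power satisfies the hypothesis of (1). Then $\mathcal I=\mathcal J\otimes\mathbb C(x)$ for a $PGL_r$-stable subspace $\mathcal J\subset\mathcal P$. The functions in $\mathcal J$ have a common zero, and $PGL_r$ is transitive on $\mathcal O$. So $\mathcal J=0$, a contradiction. $\square$

For $1\le i\le N$, let $u^{(i)}$ span the kernel of $\mathcal A(1/a_i)$, and let $u^{*(i)}$ span the row space of $\mathcal A(1/b_i)$. Let $\ell$ span the image of $\mathcal A(1/q)$. The ratios
$$\zeta_{ik}=\frac{u_k^{(i)}\ell_1}{u_1^{(i)}\ell_k},\qquad\zeta_{ik}^*=\frac{u_k^{*(i)}\ell_k}{u_1^{*(i)}\ell_1}\qquad(2\le k\le r)$$
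are rational in $(a,b)$ and the coefficients of $\mathcal A$. They are invariant under diagonal conjugation of $\mathcal A$.

**Theorem 5.2.** *The $2N(r-1)$ functions $\zeta_{ik},\zeta_{ik}^*$ are algebraically independent over $\mathbb C(a,b)$. For $r=2$, so are $f_1,\dots,f_N,g_0,\dots,g_{N-1}$.*

**Proof.** By (3.1) and (3.3), we may take for $u^{(i)}$ the first column of $U(1/a_i)$, for $u^{*(i)}$ the first row of $U(1/b_i)^{-1}$, and $\ell=V(1)\mathbf 1$. So the ratios are holomorphic near the origin. On $a=b$ they become the values of $\Pi_{k1}/\Pi_{11}$ and $\Pi_{1k}/\Pi_{11}$ at $x=1/b_i$.

Suppose they satisfy a nontrivial relation with coefficients in $\mathbb C[a,b]$. Divide it by the largest power of $a_1-b_1$ that divides all its coefficients, and set $a_1=b_1$. Repeat this for $i=2,\dots,N$. We obtain a nontrivial relation on $a=b$.

The functions $\Pi_{k1}/\Pi_{11}$ and $\Pi_{1k}/\Pi_{11}$ are birational coordinates on $\mathcal O$, and the $b_i$ vary independently. So the product of $N$ copies of the graph of $\Pi$ is not Zariski dense in $(\mathbb C\times\mathcal O)^N$. This contradicts Lemma 5.1.

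Now let $r=2$ and $\mathbb L=\mathbb C(a,b,f,g)$. Conjugate $\mathcal A$ by a diagonal matrix so that $\mathcal A_{12}=F$. It suffices to show that $\mathcal A$ has entries in $\mathbb L[x]$, for then $\mathbb L$ contains the $2N$ ratios.

By (3.11), $F$ has degree $N$. It is prime to $\det\mathcal A$, by Proposition 3.3 for the points $1/a_i,1/b_i$ with $i\le N$, and because $F=1$ at the origin for $i=N+1$. From $\mathcal A=\mathcal C\mathcal B$ and (3.10),
$$\mathcal A_{11}\equiv q^{-\mu}(1-a_1x)(1-b_1x)G,\qquad\mathcal A_{11}\mathcal A_{22}\equiv\det\mathcal A\pmod F.$$
So both diagonal entries are defined over $\mathbb L$ modulo $F$. Their leading coefficients $\kappa_1\ne\kappa_2$ lie in $\mathbb C[a,b]$. Hence $\mathcal A_{kk}-c_kF\in\mathbb L[x]$ for some $c_1,c_2$ independent of $x$.

The trace of $\mathcal A(0)$ gives $c_1+c_2\in\mathbb L$. The coefficient of $x^{2N+1}$ in $\det\mathcal A$ gives $\kappa_2c_1+\kappa_1c_2\in\mathbb L$. Thus $c_1,c_2\in\mathbb L$, and the determinant then shows that $\mathcal A_{21}\in\mathbb L[x]$. $\square$

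### 5.2 Density of the Padé solutions

Consider either problem of Section 4. For each $(m,n)$, the resulting $f_i$ and $g_i$ belong to $\mathbb Q(q)(a,b,c)$.

**Theorem 5.3.** *Let $a_1,\dots,a_N,b_1,\dots,b_N,c\in\mathbb C$ be algebraically independent over $\mathbb Q(q)$. For each of the two Padé problems, the points*
$$(q^m,\ q^n,\ f_1,\dots,f_N,\ g_0,\dots,g_{N-1})\qquad(m,n\ge1)$$
*are Zariski dense in $\mathbb C^{2N+2}$.*

**Proof.** First regard $a,b,c$ as variables. Suppose that a nonzero polynomial $\Theta(q^m,q^n,c,a,b,f,g)$ vanishes on the Padé solutions for all $m,n$. In either case, (4.1) is an invertible monomial change from $(q^m,q^n,c)$ to $(\alpha_1,\alpha_2,\beta)$. So $\Theta$ becomes a polynomial in $(a,b,f,g)$ whose coefficients are Laurent polynomials in $(\alpha_1,\alpha_2,\beta)$.

Substitute the solution of Theorem 3.2, and multiply by a sufficiently high power of $\omega_0\omega_1$. By (2.2) and (3.5), the result is a power series in $(a,b)$. Its coefficients are rational functions of $(\alpha_1,\alpha_2,\beta)\in(\mathbb C^\times)^3$, regular for $\beta\notin q^{\mathbb Z}$. By Proposition 4.2 they vanish at all the points (4.1) of the chosen family. These points are Zariski dense, so the coefficients vanish identically.

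Now choose $(\alpha_1,\alpha_2,\beta)$, multiplicatively independent together with $q$, at which $\Theta$ is not the zero polynomial. This contradicts Theorem 5.2, so no such $\Theta$ exists.

Take any finite set of monomials in $(q^m,q^n,f,g)$, and form the matrix of their values, with rows indexed by $(m,n)$. We have shown that its columns are linearly independent over $\mathbb C(a,b,c)$. So some maximal minor is a nonzero element of $\mathbb Q(q)(a,b,c)$. It remains nonzero at algebraically independent values of $a,b,c$, which proves the theorem. $\square$

**Remark 5.4. On the Padé method.** The method reads off equations from special solutions, and their validity in general is usually checked afterwards, as in [10, §2.3]. For the $q$-Garnier system, the argument above makes this passage automatic. A rational identity in the parameters and in $f,g$ that holds on one of the two Padé families holds identically. In particular, the time evolution is the only rational map that sends $(f,g)$ to $(\overline f,\overline g)$ for every solution in that family.
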